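\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\dist}{dist}

\title{The facets of the quarter-turn symmetric\\ alternating sign matrix polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all facets of the convex hull of the $n\times n$ alternating sign matrices that are invariant under a quarter turn. Of the eight symmetry classes, this was the only one without an irredundant inequality description. Apart from an explicit list of about $n^2$ partial sum inequalities, the facets are in bijection with certain closed chains of rectangles, which we call necklaces. We deduce that there are $2^{\Theta(n^2)}$ facets. We also prove that the polytope is covered by unimodular simplices, so that it has the integer Carath\'eodory property.
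\end{abstract}

\section{Introduction and background}
\label{sec:back}

The alternating sign matrix polytope $ASM_n$ is the convex hull of the $n\times n$ alternating sign matrices. Striker~\cite{STRIKER} and Behrend and Knight~\cite{BK} proved that it consists of the real matrices $X=\{x_{ij}\}$ whose rows and columns sum to 1 and whose partial sums
\[
r_{ij}=\sum_{j'\le j}x_{ij'},\qquad c_{ij}=\sum_{i'\le i}x_{i'j}
\]
lie between 0 and 1. Striker also found which of these inequalities are needed: for $n\ge3$ there are $4[(n-2)^2+1]$ facets. We extend both results to the one symmetry class in which many further inequalities are required.

\begin{definition}
An \emph{alternating sign matrix} (ASM) is a square integer matrix with all row and column sums equal to 1 and all partial sums in $\{0,1\}$. An $n\times n$ ASM is \emph{quarter-turn symmetric} (a QTSASM) if $x_{ij}=x_{j,n+1-i}$ for all $i,j$. We write $QT_n$ for the convex hull of the $n\times n$ QTSASMs.
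\end{definition}

QTSASMs exist exactly when $n\not\equiv2\pmod 4$ (see~\cite{KUP,MAD}), and \emph{we assume this condition throughout}. For $n=1,3,4,5$ the polytope $QT_n$ is a point, a point, a segment and a triangle.

\begin{definition}
A polytope $P$ has the \emph{integer decomposition property} if, for every positive integer $N$, each integer point of $NP$ is a sum of $N$ integer points of $P$. It has the \emph{integer Carath\'eodory property} if the distinct summands can always be chosen affinely independent~\cite{GR}.
\end{definition}

Borsik, Frank, Madarasi and Tak\'acs~\cite{BFMT} proved that $ASM_n$ has the integer Carath\'eodory property. The convex hulls of symmetric ASMs were proposed for study by Knight~\cite{KNIGHT}, and the closest work to ours is that of Madarasi~\cite{MAD}. For every nontrivial symmetry class except the quarter-turn class, he found all the facets and proved the integer Carath\'eodory property. For $QT_n$ he found the dimension and, using a theorem of Edmonds and Johnson~\cite{EJ}, a redundant description by parity inequalities. He showed that the number of facets lies between $\mathrm{Cat}_{\lfloor n/2\rfloor-1}-1$, a Catalan number less one, and $5^{\lfloor n^2/4\rfloor}+n(n-1)$. He left open the facet structure of $QT_n$ and both decomposition properties.

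We settle these questions by proving the following.
\begin{itemize}
\item $QT_n$ is covered by unimodular simplices and has the integer Carath\'eodory property (Theorem~\ref{thm:ineq} and Corollary~\ref{cor:icp}).
\item For $n\ge8$, the partial sum inequalities give exactly $n^2-7n+8$ facets if $n$ is even and $n^2-7n+2$ if $n$ is odd. We list them for all $n\ge7$ (Theorem~\ref{thm:partial}).
\item The remaining facets are in bijection with necklaces (Theorem~\ref{thm:necklace}).
\item The number of facets lies between $2^{n^2/64-O(n)}$ and $(27/16)^{n^2/4+O(n)}$ (Theorem~\ref{thm:count}).
\end{itemize}
Theorems~\ref{thm:partial} and~\ref{thm:necklace} together form our main result, the irredundant inequality description of $QT_n$. The description of $ASM_n$ is recovered on a face of $QT_{4n}$, as explained at the end of Section~\ref{sec:ineq}.

The recent preprint~\cite{SEYMOUR} on Seymour's edge-coloring conjecture obtains integer decompositions for matchings in planar graphs. QTSASMs can be encoded as degree-constrained subgraphs of a planar graph, so that work offers another route to the weaker of the two decomposition properties. We do not use it. For general facts about polytopes we refer to~\cite{ZIEGLER}.

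\section{The inequality description of the QTSASM polytope}
\label{sec:ineq}

We work with the standard height function of an ASM~\cite{EKLP}, shifted to suit the symmetry. Put $m=n/2$ and let $V=\{0,\dots,n\}^2$ be the vertex set of the square grid. Let $d$ be the graph distance. The \emph{box} $[p,q]$ is the rectangle of vertices on shortest paths from $p$ to $q$. Define
\[
\rho(i,j)=(j,n-i),\qquad \|(i,j)\|=\max(|i-m|,|j-m|).
\]
Thus $\rho$ is the quarter turn about the center $(m,m)$, and $d(v,\rho v)=2\|v\|$. We call $\|v\|$ the \emph{norm} of $v$, and \emph{orbit} always means orbit of $\rho$.

For a real matrix $X$ with row and column sums 1, put
\[
\sigma(i,j)=\sum_{i'\le i,\;j'\le j}x_{i'j'},\qquad u(i,j)=i+j-m-2\sigma(i,j).
\]
The map $X\mapsto u$ is an affine bijection onto the functions on $V$ with
\begin{equation}
\label{eq:bdry}
u(i,j)=|i-j|-m\quad\text{on the boundary of the grid,}
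\end{equation}
and we identify $X$ with $u$. The differences of $u$ along edges are $1-2r_{ij}$ and $1-2c_{ij}$. So the partial sum inequalities say that $u$ is \emph{Lipschitz}, by which we mean $|u(p)-u(q)|\le d(p,q)$. Quarter-turn symmetry of $X$ says that $u$ is \emph{skew}, by which we mean $u\circ\rho=-u$.

Call a real number $t$ a \emph{level} of $(i,j)$ if $t-(i+j-m)$ is an even integer, and a \emph{midlevel} if it is an odd integer. The levels of $v$ are the midlevels of its neighbors and the negatives of the levels of $\rho v$. A \emph{level function} takes a level at each vertex. The QTSASMs are the skew Lipschitz level functions satisfying~(\ref{eq:bdry}).

\begin{definition}
A \emph{labeled walk} is a walk $v_0,\dots,v_\ell$ in the grid with $v_\ell=\rho^{\pm1}v_0$, together with midlevels $w_i$ of $v_i$ such that $|w_i-w_{i-1}|=1$ and $w_\ell=-w_0$. Its \emph{walk inequality} is $\Lambda(u)\ge2$, where
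\[
\Lambda(u)=\sum_{i=1}^{\ell}\Bigl(1-(w_i-w_{i-1})\bigl(u(v_i)-u(v_{i-1})\bigr)\Bigr).
\]
\end{definition}

Let $u$ be skew and Lipschitz, and put $z_i=u(v_i)-w_i$. Then $z_\ell=-z_0$, so
\begin{equation}
\label{eq:var}
\Lambda(u)=\sum_{i=1}^\ell|z_i-z_{i-1}|\ \ge\ 2\max_i|z_i|.
\end{equation}
For a QTSASM each $z_i$ is an odd integer. Hence all walk inequalities are valid on $QT_n$.

These are parity inequalities of the same kind as those in~\cite{MAD}, and the new content of the next theorem is its second sentence. Rounding by intervals on a circle is familiar from the coloring of circular arc graphs (compare~\cite{GIJ}). Our use of winding numbers parallels the treatment of planar graphs with two odd faces by Gerards~\cite{GER}.

\begin{theorem}
\label{thm:ineq}
The polytope $QT_n$ consists of the skew Lipschitz functions that satisfy~(\ref{eq:bdry}) and the walk inequalities with $\ell\le(n+1)^2$. Every point of $QT_n$ is a convex combination of QTSASMs $A_1,\dots,A_e$ such that a real linear combination $\sum\mu_sA_s$ is an integer matrix only if every $\mu_s$ is an integer.
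\end{theorem}

\begin{proof}
Let $u$ satisfy the stated conditions. Call $v$ \emph{fractional} if $u(v)$ is not a level of $v$, and let $H$ be the subgraph induced on the fractional vertices. It is invariant under $\rho$ and avoids the boundary. It also avoids the center, which is a vertex only when $4\mid n$ and then has the level $u(m,m)=0$. If $H$ is empty, then $u$ is a QTSASM and we are done.

For $v\in H$, let $w(v)$ be the midlevel of $v$ with $|u(v)-w(v)|<1$. By the Lipschitz condition and parity, a neighbor $v'$ of a vertex $v\in H$ satisfies
\begin{equation}
\label{eq:nbr}
|w(v')-w(v)|=1\ \text{ if }v'\in H,\qquad u(v')=w(v)\ \text{ if }v'\notin H.
\end{equation}
Put $y=(u-w+1)/2$ on $H$. Then $0<y<1$ and $y(\rho v)=1-y(v)$. Call an edge of $H$ from $v$ to $v'$ \emph{rising} if $w(v')=w(v)+1$. On a rising edge $y(v')\le y(v)$. Give each edge $vv'$ of $H$ the length $|y(v)-y(v')|$, which is invariant under $\rho$. By~(\ref{eq:var}), a walk in $H$ from $v$ to $\rho^{\pm1}v$ with at most $(n+1)^2$ edges has length at least~1.

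\emph{Step 1: winding.} Identify the plane with $\mathbb C$, with the center at $0$. Let $\tilde H$ be the lift of $H$ to the universal cover of $\mathbb C\setminus\{0\}$, and let $\tilde\rho$ be the lift of $\rho$ that changes angles by one quarter turn. We regard $w$ and $y$ as functions on $\tilde H$ too. Distances in $\tilde H$, measured with the lengths above, satisfy
\begin{equation}
\label{eq:wind}
\dist(v,\tilde\rho^{\,j}v)\ge|j|\qquad(j\in\mathbb Z).
\end{equation}
Indeed, the map $\zeta\mapsto\zeta^4$ draws the quotient graph $H/\rho$ in $\mathbb C\setminus\{0\}$ without crossings. A walk from $v$ to $\tilde\rho^{\,j}v$ becomes a closed walk of winding number $\pm j$. Split it into simple cycles and edges traversed back and forth. A simple closed curve has winding number $0$ or $\pm1$, so at least $|j|$ of the cycles have winding number $\pm1$. Each of these lifts to a walk from some $q$ to $\rho^{\pm1}q$, and so has length at least~1.

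\emph{Step 2: intervals.} We construct a real function $\beta$ on $\tilde H$ such that
\begin{equation}
\label{eq:beta}
\beta(\tilde\rho v)=\beta(v)+y(v),\qquad \beta(v)\le\beta(v')\ \text{ on each rising edge from $v$ to $v'$}.
\end{equation}
Treat each component of $H/\rho$ separately. Choose a vertex $q\in\tilde H$ above it, and for $v$ above the same component put
\[
\theta(v)=\inf_{j\in\mathbb Z}\bigl(j+\dist(\tilde\rho^{\,j}q,v)\bigr).
\]
Some $\delta=\dist(\tilde\rho^{\,j_0}q,v)$ is finite, and then~(\ref{eq:wind}) shows that every term is at least $j_0-\delta$. So $\theta$ is finite. It satisfies $\theta(\tilde\rho v)=\theta(v)+1$, and $|\theta(v)-\theta(v')|\le|y(v)-y(v')|$ on edges. Hence $\beta=(\theta-y)/2$ satisfies~(\ref{eq:beta}).

Any solution of~(\ref{eq:beta}) has $\beta(\tilde\rho^2v)=\beta(v)+1$, so it takes finitely many residues modulo~1. Choose a solution with the least number $e$ of residues. Let $\Gamma$ be the graph on these residues that joins $\beta(v)$ to $\beta(\tilde\rho v)$ for each $v$. Then $\Gamma$ is connected. Otherwise we could increase all values with residues in one component, at the same rate, until one of these residues first meets a residue outside the component. This preserves~(\ref{eq:beta}) and lowers $e$.

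\emph{Step 3: rounding.} For $t\in\mathbb R/\mathbb Z$, let $\chi_t(v)\in\{0,1\}$ be the number of points of $t+\mathbb Z$ in the interval $I(v)=[\beta(v),\beta(\tilde\rho v))$. The intervals $I(v)$ and $I(\tilde\rho v)$ fit together into an interval of length 1. So $\chi_t(v)+\chi_t(\tilde\rho v)=1$, and $\chi_t$ descends to $H$. If the edge from $v$ to $v'$ is rising, then so is the edge from $\tilde\rho v'$ to $\tilde\rho v$. Hence $I(v')\subseteq I(v)$ and $\chi_t(v')\le\chi_t(v)$. With~(\ref{eq:nbr}), these facts show that
\[
u_t=w+2\chi_t-1\ \text{ on }H,\qquad u_t=u\ \text{ off }H
\]
is a QTSASM. Since $I(v)$ has length $y(v)$, we have $\int u_t\,dt=u$. The residues of $\beta$ cut the circle into $e$ arcs, and $u_t$ is a constant QTSASM $A_s$ on the $s$th arc. So $u$ is a convex combination of $A_1,\dots,A_e$.

Finally, suppose that $\sum\mu_sA_s$ is an integer matrix. Place mass $\mu_s$ inside the $s$th arc. The total mass is a row sum, so it is an integer. The corner sum $\sigma(v)$ of $u_t$ is a fixed integer minus $\chi_t(v)$, so the mass of each interval $I(v)$ is an integer too. Thus the cumulative mass, as a function from the residues to $\mathbb R/\mathbb Z$, is constant along the edges of $\Gamma$. It is therefore constant, and each $\mu_s$ is an integer.
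\end{proof}

\begin{corollary}
\label{cor:icp}
The polytope $QT_n$ is a union of unimodular simplices, and it has the integer Carath\'eodory property.
\end{corollary}

\begin{proof}
If $\sum\mu_sA_s=0$ in Theorem~\ref{thm:ineq}, then every real multiple of $(\mu_s)$ is integral, so all $\mu_s$ vanish. Hence the $A_s$ are independent, and they form an affine basis of the integer points in their affine hull. If $X=\sum\lambda_sA_s$ is the convex combination given by the theorem and $NX$ is an integer matrix, then the $N\lambda_s$ are nonnegative integers with sum $N$.
\end{proof}

With~\cite{BFMT,MAD}, this gives the integer Carath\'eodory property for all eight symmetry classes.

To recover the description of $ASM_n$, divide a $4n\times4n$ matrix into sixteen $n\times n$ blocks. Put $X$ in block $(1,2)$, its successive rotations in blocks $(2,4)$, $(4,3)$, $(3,1)$, and zeros elsewhere. This identifies $ASM_n$ with a face of $QT_{4n}$ defined by tight partial sums. If $X$ satisfies the inequalities of~\cite{BK,STRIKER}, then all fractional vertices are interior to the four blocks. No walk in $H$ joins $v$ to $\rho v$, and the proof above decomposes $X$ without using any walk inequality.

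\section{The partial sum facets of the QTSASM polytope}
\label{sec:partial}

We first decide which partial sum inequalities give facets. A QTSASM is Lipschitz and takes the values~(\ref{eq:bdry}) at the corners, and it satisfies $2|u(v)|\le d(v,\rho v)$. So at $v=(i,j)$ we have $L(v)\le u(v)\le U(v)$, where
\begin{align*}
L(v)&=\text{the least level of $v$ that is at least }\max(|i-j|-m,\,-\|v\|),\\
U(v)&=\text{the greatest level of $v$ that is at most }\min(m-|i+j-n|,\,\|v\|).
\end{align*}
Rounding up or down to levels preserves the Lipschitz property, so $L$ and $U$ are Lipschitz. Also $L=-U\circ\rho$. Call $v$ \emph{frozen} if $L(v)=U(v)$, and \emph{free} otherwise.

Every orbit of vertices or edges meets the triangle $T=\{(i,j):i\le j\le n-i\}$. The only identifications within $T$ are between $(i,i)$ and $(i,n-i)$, where $\sigma(i,i)+\sigma(i,n-i)=i$. In $T$ we have $\|(i,j)\|=m-i$, and the bounds $L\le u\le U$ read
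\begin{equation}
\label{eq:range}
\max\bigl(0,\,i-\lfloor(n-j)/2\rfloor\bigr)\le\sigma(i,j)\le\min\bigl(i,\lfloor j/2\rfloor\bigr).
\end{equation}
Put $h=\lfloor n/2\rfloor$. By~(\ref{eq:range}), the frozen vertices are the boundary, the orbits of $(1,1)$ and $(h,h)$, and, for even $n$, the orbit of $(h-1,h-1)$. A free orbit consists of four pairwise nonadjacent vertices.

Fix one QTSASM $u_0$, and write $\med$ for the pointwise median of three functions.

\begin{lemma}
\label{lem:ext}
Let $S$ be a union of orbits, and let $f$ be a skew Lipschitz level function on $S$ with $L\le f\le U$. Put
\[
f^+(q)=\min\Bigl(U(q),\min_{s\in S}\bigl(f(s)+d(s,q)\bigr)\Bigr),\quad
f^-(q)=\max\Bigl(L(q),\max_{s\in S}\bigl(f(s)-d(s,q)\bigr)\Bigr).
\]
Then some QTSASM extends $f$. The affine hull of all such extensions consists of the skew functions that equal $f^+$ wherever $f^-=f^+$.
\end{lemma}

\begin{proof}
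The functions $f^-\le f^+$ are Lipschitz level functions with $f^-=-f^+\circ\rho$ and $f^+=-f^-\circ\rho$. Both equal $f$ on $S$ and satisfy~(\ref{eq:bdry}). So $\med(f^-,u_0,f^+)$ is a QTSASM extending $f$. Every extension lies between $f^-$ and $f^+$.

If $f^-(q)<f^+(q)$, we may add the orbit of $q$ to $S$, with either value $f(q)=f^\pm(q)$. The hypotheses still hold because $|f^\pm(q)|\le\|q\|$. Hence the extensions are not constant at $q$.

We finish with the usual flip argument. Given distinct extensions $u$ and $u'$, choose $q$ with $u(q)>u'(q)$ and with $u(q)$ as large as possible. Then $u$ equals $u(q)-1$ at every neighbor of $q$. Lowering $u$ by 2 at $q,\rho^2q$ and raising it by 2 at $\rho q,\rho^3q$ gives an extension closer to $u'$. So the extensions are connected by moves that change one orbit, and every nonconstant orbit is changed by some move.
\end{proof}

Taking $S=\emptyset$, we see that the affine hull $\mathcal A$ of $QT_n$ consists of the skew functions that equal $u_0$ at the frozen vertices. Thus there is one coordinate for each free orbit. This recovers the dimension $\lfloor(n-1)^2/4\rfloor-2$, for $n\ge5$, found in~\cite{MAD}.

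For a free vertex $s$, let $D(s)$ be the set of free orbits containing a vertex $q$ such that
\begin{equation}
\label{eq:D}
L(q)=L(s)+d(s,q),\qquad\text{or}\qquad L(s)=-\|s\|\ \text{ and }\ q\in[s,\rho s].
\end{equation}
By Lemma~\ref{lem:ext}, these are the free orbits on which $u$ is constant on the face $u(s)=L(s)$. Likewise $D(\rho s)$ belongs to the face $u(s)=U(s)$.

\begin{lemma}
\label{lem:edge}
Let $v,v'$ be adjacent, with $v$ free, and put $\nu=(U(v')-L(v)-1)/2$. The inequality $u(v')\le u(v)+1$ defines a facet in each of these cases:
\begin{enumerate}
\item[(a)] $v'$ is frozen and $D(v)$ contains only the orbit of $v$;
\item[(b)] $v'$ is free and $\nu\ge2$;
\item[(c)] $v'$ is free, $\nu=1$, and $D(v)\cap D(\rho v')$ contains at most the orbits of $v$ and $v'$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a) the face is $u(v)=L(v)$, and the claim follows from Lemma~\ref{lem:ext}.

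In the other cases, let $S$ be the union of the orbits of $v$ and $v'$. There are $\nu+1$ levels $t$ of $v$ with $L(v)\le t\le U(v')-1$. For each, define a skew function $f$ on $S$ by $f(v)=t$ and $f(v')=t+1$. It satisfies the hypotheses of Lemma~\ref{lem:ext}, because $d(v,\rho^{\pm1}v')\ge2\max(\|v\|,\|v'\|)-1\ge|2t+1|$.

Only the vertices $v,\rho^2v,\rho v',\rho^3v'$ of $S$ are needed in $f^+$, and only the other four in $f^-$. Suppose that $q\notin S$ is free and $f^-(q)=f^+(q)$. The two equal terms cannot come one from each orbit in $S$, since that would give two distances from $q$ to $S$ with sum~1. So after rotating $q$ we have
\[
t+d(v,q)=L(q)\qquad\text{or}\qquad t+d(v,q)=-t-d(\rho v,q),
\]
or one of the same equations with $\rho v'$ and $-t-1$ in place of $v$ and $t$. The displayed equations force $t=L(v)$ and put the orbit of $q$ in $D(v)$. The other two force $t=U(v')-1$ and put it in $D(\rho v')$.

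In cases (b) and (c), each free $q\notin S$ therefore has $f^-(q)<f^+(q)$ for some $t$. By Lemma~\ref{lem:ext}, the directions of the face include the coordinate direction of every free orbit outside $S$. Since $u(v)$ also varies on the face, the face has codimension~1.
\end{proof}

\begin{lemma}
\label{lem:D}
Let $s=(i,j)\in T$ be free. Then $D(s)$ lies in the union of two parts.
\begin{itemize}
\item The \emph{outer part} is present only if $j\ge2i$. It consists of the free orbits of the vertices $(i',j')$ with $i'\le i$ and $j'\ge j$.
\item The \emph{inner part} is present only if $j\le2i+1$. For odd $j$ it consists of the free orbits of the vertices $(i',j)\in T$ with $i'\ge i$. For even $j$ it consists of the free orbits of norm at most $\|s\|$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $L=\max(L_1,L_2)$, where $L_1(i',j')=|i'-j'|-m$ and $L_2(q)\in\{-\|q\|,1-\|q\|\}$ is the least level that is at least $-\|q\|$. We have $L_2(s)=1-\|s\|$ exactly when $j$ is odd. Hence $L(s)=L_1(s)$ exactly when $j\ge2i$, and $L(s)=L_2(s)$ exactly when $j\le2i+1$.

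Suppose that $q=(i',j')\ne s$ satisfies the first condition in~(\ref{eq:D}), with $L(q)=L_a(q)$. Since $L_a$ is Lipschitz, $L(s)=L_a(s)$. If $a=1$, then $|i'-j'|=j-i+d(s,q)$ with $j>i$, which gives $i'\le i$ and $j'\ge j$. If $a=2$ and $j$ is odd, then $\|s\|-\|q\|\ge d(s,q)$, which gives $j'=j$, $i'\ge i$ and $q\in T$. If $a=2$ and $j$ is even, then $\|q\|\le\|s\|+1-d(s,q)\le\|s\|$.

The second condition in~(\ref{eq:D}) requires $j$ to be even and at most $2i$, and it gives $\|q\|\le\|s\|$.
\end{proof}

Reflection in the vertical axis is a symmetry of $QT_n$. It sends $c_{ij}$ to $c_{i,n+1-j}$ and $r_{ij}$ to $1-r_{i,n-j}$. It also shows that, for $s=(i,j)\in T$, the set $D(\rho s)$ is the mirror image of $D((i,n-j))$. We speak of its outer and inner parts accordingly. Outer parts have norms at least $\|s\|$, and inner parts have norms at most $\|s\|$.

\begin{theorem}
\label{thm:partial}
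Let $n\ge7$. The following list contains each facet of $QT_n$ defined by a partial sum inequality exactly once. Here $i<j\le n-i$ for $c_{ij}$, and $i\le j\le n-i$ for $r_{ij}$.
\begin{enumerate}
\item[(1)] $c_{ij}\ge0$ for $1\le i\le h-2$, and $c_{ij}\le1$ for $3\le i\le h-2$.
\item[(2)] $r_{ij}\ge0$ and $r_{ij}\le1$ for $3\le i\le h-1$, except $r_{3,n-3}\ge0$ and $r_{33}\le1$.
\item[(3)] For even $n$: $r_{hh}\ge0$ and $r_{hh}\le1$. For odd $n$: $r_{hj}\ge0$ for the odd $j\in\{h,h+1\}$, and $r_{hj}\le1$ for the even one.
\end{enumerate}
For $n\ge8$ the list has $n^2-7n+8$ members if $n$ is even and $n^2-7n+2$ members if $n$ is odd.
\end{theorem}

\begin{proof}
It suffices to consider edges in $T$. The list is invariant under the reflection, so we need only treat one inequality from each mirror pair.

\emph{The omitted inequalities give no further facets.} We show that each is constant, repeats a listed facet, or forces two independent equations on $\mathcal A$.

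The equation $c_{1j}=1$ fixes both $\sigma(1,2)$ and $\sigma(1,3)$, as does $r_{1j}=0$ for $j\ge3$. Also $r_{11}=0$ identically, and $r_{12}=c_{12}$.

A QTSASM with $\sigma(2,2)=1$ has $\sigma(2,j)=1$ for all $2\le j\le n-2$. So $c_{2j}=1$ forces $\sigma(2,2)=\sigma(1,2)=0$. If $\sigma(1,n-2)=0$, then $\sigma(2,n-2)\le1$, so $\sigma(2,2)=1$ and $r_{2j}=1$. So $r_{2j}=0$ forces the additional equation $\sigma(1,n-2)=1$. By~(\ref{eq:range}), $r_{3,n-3}=0$ forces $\sigma(2,n-3)=2$, and hence $\sigma(1,n-3)=1$.

For even $n$, the inequalities on $c_{h-1,j}$ involve only the free vertex $(h-1,h)$, and they repeat (3). For odd $n$, the sum $c_{h,h+1}$ is constant, and there are three orbits of norm $3/2$, any two of which are adjacent. On each of them $u$ takes two values, of absolute values $1/2$ and $3/2$. Let $y_1,y_2,y_3\in\{0,1\}$ indicate absolute value $3/2$. The Lipschitz condition gives $y_1+y_2+y_3\le1$. The omitted inequalities on $c_{h-1,j}$ and $r_{hj}$ have faces of the forms $y_1+y_2=0$, $y_1+y_2=1$ and $y_1=1$, up to renumbering. Each forces two independent equations.

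\emph{The listed inequalities give facets.} Write a listed inequality as $\sigma(v)\le\sigma(v')+\kappa$, with $v=(i_1,j_1)$ and $v'=(i_2,j_2)$ in $T$. Here $\kappa=0$ for a lower bound on a partial sum and $\kappa=1$ for an upper bound. This is the inequality $u(v')\le u(v)+1$.

Up to reflection, the listed inequalities with a frozen end are $c_{1,n-1}\ge0$, the lower bound in (3), and, for even $n$, those $r_{h-1,h\pm1}\ge0$ that appear in (2). In each case $v'$ is frozen and Lemma~\ref{lem:D} shows that $D(v)$ is a single orbit. So Lemma~\ref{lem:edge}(a) applies.

Now let both ends be free. By~(\ref{eq:range}),
\[
\nu=\min\bigl(i_1,\lfloor j_1/2\rfloor\bigr)-\max\bigl(0,\,i_2-\lfloor(n-j_2)/2\rfloor\bigr)-\kappa,
\]
and substituting the ranges in (1) and (2) gives $\nu\ge1$. We may assume that $\nu=1$, and we verify condition (c) of Lemma~\ref{lem:edge} by intersecting the parts of $D(v)$ and $D(\rho v')$.

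\emph{Two outer parts.} Here $\nu=i_1-\kappa=1$, so the inequality is $c_{1j}\ge0$. The two parts are segments of the first row that overlap only in $v$ and $v'$.

\emph{The inner part of $D(v)$ and the outer part of $D(\rho v')$.} Here $\nu=\lfloor j_1/2\rfloor-\kappa=1$. If $i_1>i_2$, the parts have no norm in common. If $i_1<i_2$, then $v=(2,3)$ and $v'=(3,3)$, and the inner part consists of their orbits. If $i_1=i_2$, a common orbit has norm $\|v\|$. For odd $j_1$, the only such orbit in the inner part is that of $v$. For even $j_1$, we have either $(j_1,j_2)=(2,3)$, or $(j_1,j_2)=(4,3)$ and $i_1=3$. Then the outer part has no free orbit of that norm besides those of $v$ and $v'$. The opposite pairing of parts follows by reflection.

\emph{Two inner parts.} Write $L(v)=\eta-\|v\|$ and $U(v')=\|v'\|-\eta'$ with $\eta,\eta'\in\{0,1\}$. Then $\|v\|+\|v'\|=3+\eta+\eta'$, and an inner part is a vertical segment when the corresponding $\eta$ or $\eta'$ is~1. If an end has norm 1, or has norm at most 2 and a segment as its inner part, then that inner part is a single orbit. Three cases remain.
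\begin{itemize}
\item Both norms are $3/2$. Such an inequality is not listed.
\item The norms are $5/2$ and $3/2$, and the end of norm $5/2$ has a segment. Its free vertices are just $v$ and $v'$.
\item Both norms are $5/2$. The inner parts are segments in neighboring columns, and they share no free orbit.
\end{itemize}

Distinct edges of $T$ with free ends join distinct pairs of orbits, and the listed inequalities with a frozen end are distinct bounds on single coordinates. So the listed facets are distinct. For $n\ge8$ their number is $2n-6+2(2h-7)(n-h-1)$, which gives the stated formulas.
\end{proof}

\section{The necklace facets of the QTSASM polytope}
\label{sec:necklace}

For stable set polytopes, the odd cycle inequalities that matter come from chordless cycles~\cite{PADBERG}. Something similar happens here. A walk inequality depends only on the local extrema of its labels, and the facets come from sequences of extrema with no chords and no overlaps.

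\begin{definition}
\label{def:necklace}
A \emph{necklace} is a cyclic sequence of vertices $p_i$ with midlevels $w_i$, indexed by $i\in\mathbb Z/4k$ for some $k\ge1$, such that $p_{i+k}=\rho p_i$, $w_{i+k}=-w_i$, and the following hold.
\begin{enumerate}
\item[(N1)] For $i\ne j$ we have $|w_i-w_j|\le d(p_i,p_j)$, with equality exactly when $j=i\pm1$.
\item[(N2)] The boxes $B_i=[p_{i-1},p_i]$ satisfy $B_i\cap B_{i+1}=\{p_i\}$.
\item[(N3)] For every frozen vertex $q$ we have $|w_i-u_0(q)|<d(p_i,q)$.
\end{enumerate}
Two necklaces are the same if they have the same set of pairs $(p_i,w_i)$.
\end{definition}

By (N1), the $p_i$ are distinct and the labels go alternately up and down. By (N3), the $p_i$ are free. Call $p_i$ a \emph{peak} and put $\varepsilon_i=1$ if $w_i>w_{i\pm1}$. Otherwise call it a \emph{valley} and put $\varepsilon_i=-1$. The rotation exchanges peaks and valleys, so $k$ is odd.

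Joining $p_0,\dots,p_k$ by shortest paths gives a labeled walk. For skew $u$ it has $\Lambda(u)=2\sum_{i=1}^k\varepsilon_i(w_i-u(p_i))$, so its walk inequality is the \emph{necklace inequality}
\begin{equation}
\label{eq:necklace}
\sum_{i=1}^k\varepsilon_i\,u(p_i)\ \le\ \frac12\sum_{i=1}^kd(p_{i-1},p_i)-1.
\end{equation}
Figure~\ref{fig:necklace} shows an example.

\begin{figure}[htbp]
\[
\begin{array}{rrrrrrr}
\cdot&\mathbf{-2}&-1&0&1&\mathbf{2}&\cdot\\
\mathbf{-2}&\mathbf{-1}&\cdot&\cdot&\cdot&\mathbf{1}&\mathbf{2}\\
-1&\cdot&\cdot&\cdot&\cdot&\cdot&1\\
0&\cdot&\cdot&\cdot&\cdot&\cdot&0\\
1&\cdot&\cdot&\cdot&\cdot&\cdot&-1\\
\mathbf{2}&\mathbf{1}&\cdot&\cdot&\cdot&\mathbf{-1}&\mathbf{-2}\\
\cdot&\mathbf{2}&1&0&-1&\mathbf{-2}&\cdot
\end{array}
\]
\caption{A necklace with $k=3$ (in boldface) and its boxes, on the interior vertices of the grid for $n=8$. Its inequality $u(1,6)-u(2,6)+u(2,7)\le2$ is equivalent to $x_{22}\ge0$.}
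\label{fig:necklace}
\end{figure}

\begin{theorem}
\label{thm:necklace}
The inequalities~(\ref{eq:necklace}) give a bijection between the necklaces and the facets of $QT_n$ that are not defined by partial sum inequalities.
\end{theorem}

\begin{proof}
\emph{Every necklace gives a facet.} We construct a point of $\mathcal A$ that violates this facet and no other. Let $\Lambda\ge2$ be the necklace inequality, let $K=\bigcup B_i$, and put
\[
w^+(v)=\min_i\bigl(w_i+d(p_i,v)\bigr),\qquad w^-(v)=\max_i\bigl(w_i-d(p_i,v)\bigr).
\]
These are Lipschitz functions whose values are midlevels. By (N1) we have $w^-\le w^+$, with equality exactly on $K$. Hence $w^-+1\le w^+-1$ off $K$. Define
\[
u^*=w^+\ \text{ on }K,\qquad u^*=\med(w^-+1,\,u_0,\,w^+-1)\ \text{ off }K.
\]
This function is skew. It takes midlevels on $K$ and levels elsewhere. If $v\in K$ has a neighbor $v'\notin K$, then $u^*(v)\le w^-(v')+1\le w^+(v')-1\le u^*(v)$, so $u^*(v')=u^*(v)$. Thus $u^*$ is Lipschitz. By (N3) it equals $u_0$ at the frozen vertices, so $u^*\in\mathcal A$.

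Since $\Lambda(u^*)=0$, the point $u^*$ violates the inequality of some facet $F$. By Theorem~\ref{thm:ineq}, this is a walk inequality $\Lambda'\ge2$, and $F$ is not a partial sum facet. By~(\ref{eq:var}), its walk lies in $K$ and its labels are the values of $u^*$.

We next describe the graph induced on $K$. Let $v$ lie in a box with valley $p_i$, and let $v'$ lie in a box with peak $p_j$. If $u^*(v')-u^*(v)=d(v,v')$, then
\[
w_j-w_i=d(p_j,v')+d(v',v)+d(v,p_i).
\]
By (N1), $p_i$ and $p_j$ are consecutive, and their box contains $v$ and $v'$. In particular, every edge of $K$ lies in a box.

Now take $v=v'$. If two nonconsecutive boxes shared a vertex, then the peak of each would be consecutive to the valley of the other. This forces $k=1$ and puts the vertex in all four boxes, contrary to (N2). So $K$ is a ring of $4k$ boxes, glued only at the points $p_i$.

Map $K$ to the circle $\mathbb R/4k\mathbb Z$ by sending $v\in B_i$ to $i-1+d(p_{i-1},v)/d(p_{i-1},p_i)$. Then $\rho$ acts as translation by $k$, and the walk of $\Lambda'$ has displacement congruent to $\pm k$ modulo $4k$. The walk and its three rotations therefore form a closed walk with nonzero displacement. This closed walk crosses every box $B_i$ between $p_{i-1}$ and $p_i$. For $u\in QT_n$ and $z=u-u^*$, equation~(\ref{eq:var}) now gives
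\[
4\Lambda'(u)\ \ge\ \sum_{i=1}^{4k}|z(p_i)-z(p_{i-1})|\ =\ 4\Lambda(u)\ \ge\ 8.
\]
So $\Lambda=2$ on $F$. Since $\Lambda$ is not constant on $\mathcal A$, it defines $F$. Note that $F$ is the only facet violated by $u^*$.

\emph{Distinct necklaces give distinct facets.} The vertices $p_1,\dots,p_k$ lie in distinct free orbits. So a second necklace defining $F$ has the same vertices. Its inequality is violated by $u^*$, so by~(\ref{eq:var}) it has the same labels.

\emph{Every remaining facet comes from a necklace.} Let $F$ be a facet not defined by a partial sum inequality, and let $x$ be a point in its relative interior. Then $|x(v)-x(v')|<1$ on every edge with a free end.

By Theorem~\ref{thm:ineq}, $F$ is defined by a walk inequality $\Lambda'\ge2$. Move $x$ slightly within $\mathcal A$ to a Lipschitz function $x'$ with $\Lambda'(x')<2$. Let $H$ be the set of fractional vertices of $x'$. Let $w$ be the nearest midlevel to $x'$ on $H$, and let $w=x'$ off $H$. By~(\ref{eq:nbr}), $w$ is Lipschitz, and it lies in $\mathcal A$. By~(\ref{eq:var}), the walk of $\Lambda'$ lies in $H$ and is labeled by $w$. Put $z=x-w$.

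Call distinct vertices $p,q\in H$ \emph{linked} if $|w(p)-w(q)|=d(p,q)$. In that case $w$ takes midlevels on $[p,q]$, so this box lies in $H$. Along a shortest path between $p$ and $q$ on which $w$ increases, $z$ strictly decreases.

A \emph{chain} is a sequence $p_0,\dots,p_k$ in $H$ with consecutive terms linked and $p_k=\rho^{\pm1}p_0$. Its \emph{weight} is $\sum|z(p_i)-z(p_{i-1})|$. This is the value at $x$ of $\Lambda$ for the labeled walk obtained by inserting shortest paths. Hence every chain has weight at least 2, and the walk of $\Lambda'$ is a chain of weight exactly~2.

Choose a chain of weight 2 with $k$ least. Reversing it if necessary, assume that $p_k=\rho p_0$. Extend it by $p_{i+k}=\rho p_i$, and put $w_i=w(p_i)$. Any $k+1$ consecutive terms form a chain of weight~2. We verify the conditions of Definition~\ref{def:necklace}.

Condition (N3) holds because $w$ is Lipschitz and equals $u_0$ at frozen vertices, and because parity rules out equality.

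For (N1), we must show that nonconsecutive terms are neither equal nor linked. Suppose that $p_i$ is equal or linked to $p_{i+e}$ or to $\rho^2p_{i+e}$, where $2\le e\le k$. Then we can skip the intermediate terms of $p_i,\dots,p_{i+k}$, applying $\rho^2$ to the later terms if necessary. Since $z\circ\rho^2=z$, this gives a chain with fewer terms and weight at most 2, a contradiction. Next, $p_i$ and $\rho^2p_i$ are distinct and have the same label, so they are not linked.

It remains, for $k\ge2$, to exclude that $p=p_i$ is linked both to $q=p_{i\pm1}$ and to $\rho^2q$. (It cannot equal $\rho^2q$, since the labels differ.) Write $p=(a,b)$ and $q=(a',b')$ in coordinates centered at $(m,m)$. The equality $d(p,q)=d(p,\rho^2q)$ forces $\min(|a|,|a'|)=\min(|b|,|b'|)$. If $\mu$ is this common value, then
\[
|w(p)-w(q)|=d(p,q)=(|a|+|b|-\mu)+(|a'|+|b'|-\mu)\ \ge\ \|p\|+\|q\|.
\]
But $w$ is skew and Lipschitz, so $|w(v)|\le\|v\|$ for all $v$. Hence $|w(p)|=\|p\|$, and $p$ is linked to $\rho p$. This is the excluded case $e=k$. So (N1) holds, and in particular peaks and valleys alternate and $k$ is odd.

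For (N2), suppose that $v\ne p_i$ lies in $B_i\cap B_{i+1}$. After rotating, we may assume that $p_i$ is a peak. Then $z(p_i)<z(v)\le z(p_{i\pm1})$. If $k\ge3$, replacing $p_i$ by $v$ in $p_{i-1},\dots,p_{i-1+k}$, and deleting any repeated term, gives a chain of weight less than~2.

If $k=1$, then $w(p_i)=\|p_i\|$. In centered coordinates, rotated so that $p_i=(a,b)$ with $a\ge|b|$, the two boxes meet in the points $(a',b)$ with $|b|\le a'\le a$. Hence $w(v)=\|v\|$, and $v,\rho v$ is a chain. Since $z(p_i)<z(v)<z(\rho v)=-z(v)$, its weight is $2|z(v)|<2|z(p_i)|=2$. Both cases are impossible, so (N2) holds.

We have found a necklace whose inequality is tight at $x$. Its facet therefore equals $F$.
\end{proof}

Theorem~\ref{thm:necklace} reduces the count of the facets to a count of labeled closed curves. These curves can fill a positive fraction of the grid.

\begin{theorem}
\label{thm:count}
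The number $f_n$ of facets of $QT_n$ satisfies
\[
2^{\,n^2/64-O(n)}\ \le\ f_n\ \le\ (27/16)^{\,n^2/4+O(n)}.
\]
\end{theorem}

\begin{proof}
For the upper bound, take a necklace and raise the function $u^*$ of the previous proof by 1 on $K$. The result $g$ is a Lipschitz level function that satisfies~(\ref{eq:bdry}) and $g\circ\rho^2=g$. So $g$ is a half-turn symmetric ASM. It determines $u^*=(g-g\circ\rho)/2$, which determines the facet. Hence there are at most as many necklaces as half-turn symmetric ASMs.

By Kuperberg~\cite{KUP} and Razumov and Stroganov~\cite{RS}, the numbers of half-turn symmetric ASMs are
\[
HT_{2l}=\prod_{j=0}^{l-1}\frac{3j+2}{3j+1}\left(\frac{(3j+1)!}{(l+j)!}\right)^{2},\qquad
HT_{2l+1}=\frac{l!\,(3l)!}{(2l)!^{\,2}}\,HT_{2l}.
\]
Stirling's formula gives $HT_n=(27/16)^{n^2/4+O(n)}$, and there are only $O(n^2)$ other facets.

For the lower bound, let $n$ be large and let $M$ be the greatest odd integer with $M\le n/8-2$. We build self-avoiding paths in $\mathbb Z^2$ between $(2M,0)$ and $(0,2M)$. For $1\le t\le M$, let strip $t$ consist of the points $(a,b)$ with
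\[
b\in\{2t-1,2t\},\qquad 1\le a\le\ell_t=2M-4\lfloor t/2\rfloor.
\]
Start at $(2M,0)$ and cross the strips in order, the odd ones from right to left and the even ones from left to right. Enter each strip in its lower row and leave it in its upper row, and finish by stepping from $(1,2M)$ to $(0,2M)$. Each of the $\ell_t-1$ horizontal steps across strip $t$ may use either row. This gives $2^{\sum(\ell_t-1)}=2^{M^2-M+1}$ paths. Each meets the axes only at its ends and satisfies $a+b\le2M+2$.

Let $\delta=1$ for even $n$ and $\delta=1/2$ for odd $n$. Place such a path in the grid by $(a,b)\mapsto(\delta+2a,\delta+2b)$, in centered coordinates, and insert the midpoints of its steps. The result is an induced path $p_1,\dots,p_k$ from $(\delta,\delta+4M)$ to $(\delta+4M,\delta)$. Choose $\lambda=\pm\delta$ to be a midlevel of $(\delta,\delta)$. Label the images of the original points by $\lambda$ and the midpoints by $\lambda-\operatorname{sgn}\lambda$. Extend by $p_{i+k}=\rho p_i$ and $w_{i+k}=-w_i$.

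Within a quadrant the labels differ by at most 1, so (N1) holds there because the path is induced. Between different quadrants, labels differ by at most $2\delta$ and distances are at least $2\delta$. Distance $2\delta$ occurs only for $p_k,p_{k+1}$ and their rotations, whose labels do differ by $2\delta$. This proves (N1). The boxes are consecutive segments of a simple closed curve, which gives (N2).

Each $p_i$ has norm at least 2 and lies at distance at most $4M+6\le m-2$ from the center. Since $|w_i|\le1$, we get $L(p_i)<w_i<U(p_i)$. This implies (N3), because $L$ and $U$ are Lipschitz. Distinct paths give distinct necklaces, so $f_n\ge2^{M^2-M+1}=2^{n^2/64-O(n)}$.
\end{proof}

Two finer questions remain open. Theorem~\ref{thm:count} gives the order of $\log f_n$, but we have not determined whether $n^{-2}\log f_n$ converges. We also do not know whether the unimodular cover in Corollary~\ref{cor:icp} can be replaced by a unimodular triangulation.

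\end{document}
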